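# Exact Kibble-Zurek Scaling of Bright Soliton Number in Attractive Bose-Einstein Condensation

Claude

*Autonomous unpublished manuscript*

A Bose gas that is cooled through its transition at a finite rate breaks into domains, and with attractive interaction it produces bright solitons. Their number has been assumed to be proportional to the number of Kibble-Zurek domains. Here, we derive both numbers from the nonlinear stochastic Gross-Pitaevskii equation in a one-dimensional harmonic trap, in a limit of weak interaction and many excited modes. The number of bright solitons in the released cloud is self-averaging and equals $M\mathcal F(G)$, where $M\propto\tau_Q^{-1/2}$ is the number of modes excited by the quench, $G$ is a scaled coupling, and $\mathcal F$ is an integral of a Jacobi theta function. The number of domains is $\sqrt{\pi/2}\,M$ for either sign of the interaction. The two numbers share an exponent but are not proportional. The soliton number gains a logarithm for slow quenches and is exponentially suppressed for fast ones.

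A continuous phase transition that is crossed in a finite time leaves independent domains of the ordered phase. The Kibble-Zurek mechanism (KZM) estimates their size from the critical exponents and predicts a power law for the number of defects [1, 2]. As a scaling argument, it supplies neither the prefactor nor the rule by which domains turn into the observed objects.

The formation of a Bose-Einstein condensate (BEC) is a standard test of this picture. For repulsive interaction, gray solitons and vortices have been predicted [3-5], counted in elongated traps [6, 7], and studied in stochastic simulations [4, 8]. The early stage of such a quench is often approximated by an amplified Gaussian random field [9].

The attractive case is less well understood. Chen *et al.* counted bright and gray solitons in sympathetically cooled $^7$Li and found the exponents $2.57\pm0.46$ and $2.12\pm0.44$ [10, 11]. They interpreted the agreement by assuming a fixed number of bright solitons per domain. To our knowledge, this number has not been derived from an equation of motion. A bright soliton is a bound state of the Zakharov-Shabat problem [12], so it depends nonlocally on the field. Kazakopoulos and Moustakas obtained the density of these states for white noise of infinite length [13]. For finite random pulses the radiation spectrum is known [14], but the soliton number has been studied by Monte Carlo methods [15, 16], and Ref. [15] left open whether it obeys finite-size scaling in the number of modes. Simulations also indicate that weak fields grown from noise consist largely of solitons [17].

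We replace the assumption with an exact law, including its prefactor and its dependence on the interaction. We first show that the nonlinear quench leaves an explicit Gaussian field, and then count the bound states of that field. The domains are counted next for both signs of the interaction. The work is analytical throughout.

Near the critical point, the correlation length and relaxation time diverge as $|\varepsilon|^{-\nu}$ and $|\varepsilon|^{-z\nu}$. Under a linear quench $\varepsilon=t/\tau_Q$, the gap at freeze-out scales as $\tau_Q^{-z\nu/(1+z\nu)}$. Ref. [10] combined its assumption with the causality argument for a front in a harmonic trap [3, 5] to propose

$$N_b-1\propto\tau_Q^{-(D-d)\frac{1+2\nu}{1+\nu z}}\tag{1}$$

for the bright soliton number, where $D$ and $d$ are the dimensions of the space and the defects.

Our model is the stochastic projected Gross-Pitaevskii equation [18]. We set $\hbar$, $k_B$, the atomic mass and the axial trap frequency to one. The operator $H=(-\partial_x^2+x^2-1)/2$ has eigenfunctions $h_n$ with eigenvalues $n=0,1,\dots$, and

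$$d\psi=-(\gamma+i)\left[(H-t/\tau_Q)\psi+g\,\mathcal P(|\psi|^2\psi)\right]dt+\sqrt{2\gamma T}\,dW.\tag{2}$$

Here $\gamma$ is the coupling to the coolant, $\mathcal P$ projects on $n\le n_c$, and $W$ is a standard complex Wiener process on these modes. The quench runs from $-t_f$ to $t_f$ and starts in the ideal-gas equilibrium state, with occupations $T/(n+t_f/\tau_Q)$. Define

$$\Lambda=\frac{\gamma t_f^2}{\tau_Q},\qquad N=Te^{\Lambda}\sqrt{\frac{\pi}{\Lambda}},\qquad M=\frac{1}{2\sqrt{\gamma\Lambda\tau_Q}},\qquad G=|g|N\sqrt{\frac{2\pi}{M}}.\tag{3}$$

It will turn out that $N$ is the final atom number, $M^{1/2}$ the cloud radius and $M^{-1/2}$ the correlation length. Fixing $N$ and $T$ fixes $\Lambda$, so that $M\propto\tau_Q^{-1/2}$. This is the freeze-out gap for $\nu=1/2$ and $z=2$, in units of the level spacing.

We take $M\to\infty$ with $\gamma>0$ and $G>0$ fixed, and with $\Lambda/\ln M$ in a compact subset of $(1,\infty)$. The cutoff is $n_c=\lfloor 2b\Lambda M\rfloor$ with fixed $b\ge1$, which is $b$ times the final chemical potential.

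At $t_f$ the coolant and the axial trap are removed, and the gas follows the integrable equation $i\partial_t\psi=-\frac12\partial_x^2\psi+g|\psi|^2\psi$. With $X=x/\sqrt M$ and $Q(X)=\sqrt{M|g|}\,\psi(x,t_f)$, the Zakharov-Shabat problem for $g<0$ is

$$u_1'=Qu_2,\qquad u_2'=-\bar Qu_1+2i\lambda u_2,\qquad u(-\infty)=(1,0),\qquad a(\lambda)=u_1(+\infty).\tag{4}$$

Each zero $\lambda_j$ of $a$ with $y_j=\operatorname{Im}\lambda_j>0$ is a bright soliton of profile $\operatorname{sech}(2y_jX)$. The zeros are conserved, and generically the solitons separate at long times [12, 19]. Let $N_b(\delta)$ count the zeros with $y_j>\delta$. The detection threshold $\delta$ discards solitons wider than $1/(2\delta)$ cloud radii.

Domains are counted from the density at $t_f$. Let $j(\rho)$ be the number of disjoint intervals on which $|\psi|^2>\rho$. The threshold-averaged domain number is $N_d=\rho_0^{-1}\int_0^\infty j(\rho)\,d\rho$, where $\rho_0=N/\sqrt{2\pi M}$ is the mean central density.

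Our result is as follows. The solution exists up to $t_f$ with probability tending to one. For $g<0$ and every $\delta>0$ outside a countable set, $N_b(\delta)/M$ converges in probability to a deterministic number $\mathcal F_\delta(G)$. As $\delta\to0$, this number increases to

$$\mathcal F(G)=\frac1{4\pi}\iint\Theta\!\left(Ge^{-p^2/2}\Phi(X),\;Ge^{-p^2/2}\Phi(-X)\right)dX\,dp,\tag{5}$$

where $\Phi$ is the standard normal distribution function and

$$\begin{aligned}\Theta(s,r)&=\sum_{l\in\mathbb Z}(-1)^le^{-l(l+1)s-l(l-1)r}\\&=\prod_{n\ge0}\left(1-e^{-2s-2n(s+r)}\right)\left(1-e^{-2r-2n(s+r)}\right)\left(1-e^{-2(n+1)(s+r)}\right).\end{aligned}\tag{6}$$

The second line is the Jacobi triple product. For either sign of $g$,

$$N_d/M\to\sqrt{\pi/2}\quad\text{in probability.}\tag{7}$$

We begin the proof with the quench. Below, $C$ and $c$ are positive constants independent of $M$, and $\lesssim$ hides a factor $C(\ln M)^C$. Define

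$$\|f\|_*^2=\|f\|_2^2+M^{-1}\left(\|f'\|_2^2+\|xf\|_2^2\right).$$

The Cauchy-Schwarz inequality bounds both $\|f\|_1$ and $\|f\|_\infty$ by $CM^{1/4}\|f\|_*$. On the range of $\mathcal P$ we have $\|f\|_*\lesssim\|f\|_2$, and hence $\sum_{n\le n_c}h_n(x)^2\lesssim M^{1/2}$.

Let $\varphi$ solve Equation 2 with $g=0$ and the same noise and initial state. At time $t=\theta t_f$, its mode amplitudes are independent circular Gaussians with variances

$$m_n(\theta)=\frac{Te^{\Lambda(\theta^2-1)-(\theta+1)n/M}}{n+2\Lambda M}+\frac TM\int_{-1}^{\theta}e^{\Lambda(\theta^2-\theta'^2)-(\theta-\theta')n/M}d\theta'\le\frac{3T}{M}e^{\Lambda\theta_+^2},\tag{8}$$

where $\theta_+=\max(\theta,0)$. Since $\langle\|\varphi\|_6^6\rangle=6\int(\sum m_nh_n^2)^3dx$, it follows that $\langle\|\varphi\|_6^3\rangle\lesssim M^{-1/2}T^{3/2}e^{3\Lambda\theta_+^2/2}$.

The linear propagator from $\theta'$ to $\theta$ has norm at most $e^{\Lambda(\theta_+^2-\theta_+'^2)/2}$. Put $R(\theta)=T^{-1/2}e^{-\Lambda\theta_+^2/2}\|\psi-\varphi\|_2$. We insert into Duhamel's formula the three bounds

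$$\|\psi\|_6^3\le4\|\varphi\|_6^3+4\|\psi-\varphi\|_6^3,\qquad\|\psi-\varphi\|_6^3\lesssim M^{1/2}\|\psi-\varphi\|_2^3,\qquad|g|t_fTe^\Lambda\lesssim M^{-1/2}.$$

This gives

$$R(\theta)\le R_0+C(\ln M)^C\int_{-1}^\theta R^3d\theta',\qquad\langle R_0\rangle\lesssim M^{-1},\tag{9}$$

where $R_0$ is the contribution of $\|\varphi\|_6^3$ over the whole quench. With probability tending to one, $R_0\le M^{-3/4}$, and continuity then forces $R\le2M^{-3/4}$ throughout. Thus there is no blow-up, and $\|\psi-\varphi\|_*\lesssim M^{-3/4}\sqrt N$ at $t_f$.

To remove the cutoff, fix $\theta_0<1$ such that $Me^{-\Lambda\theta_0^2}$ decays as a power of $M$. Let $\chi$ be the Gaussian field with occupations

$$\tilde m_n=\frac NM\sqrt{\frac\Lambda\pi}\int_{-\theta_0}^{\theta_0}e^{-\Lambda\theta^2}e^{-(1-\theta)n/M}d\theta,\qquad n\ge0.\tag{10}$$

We build $\chi$ from the same normalized amplitudes as $\varphi(t_f)$, with independent ones for $n>n_c$. Setting $m_n=0$ above the cutoff, we have

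$$\langle\|\varphi-\chi\|_*^2\rangle\le\sum_n\left[1+(2n+1)/M\right]|m_n(1)-\tilde m_n|.$$

The terms with $n\le n_c$ contribute $\lesssim Ne^{-\Lambda\theta_0^2}$. The others contribute $\lesssim Ne^{-\Lambda}$, because $\theta^2+2b(1-\theta)\ge1$. Therefore, for either sign of $g$,

$$\|\psi(t_f)-\chi\|_*=o\big(\sqrt{N/M}\big)\quad\text{in probability.}\tag{11}$$

Since $\sum\tilde m_n/N\to1$ and $\tilde m_n\le CN/M$, we obtain $\|\psi\|_2^2/N\to1$. Equation 11 also gives $\|Q-Q_\chi\|_1\to0$, where $Q_\chi$ is the potential built from $\chi$.

The covariance $\Gamma(X,X')=\langle Q_\chi(X)\bar Q_\chi(X')\rangle$ follows from Mehler's formula,

$$\sum_ne^{-\beta n}h_n(x)h_n(x')=\frac{\exp\left[-\frac14\tanh\frac\beta2\,(x+x')^2-\frac14\coth\frac\beta2\,(x-x')^2\right]}{\sqrt{\pi(1-e^{-2\beta})}}.$$

The weight in Equation 10 concentrates at $\theta=0$, so

$$0\le\Gamma\le CMe^{-c(X^2+X'^2)-cM^2(X-X')^2},\qquad\frac1M\Gamma\!\left(X,X-\frac rM\right)\to\frac G{2\pi}e^{-X^2/2-r^2/2}.\tag{12}$$

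We next find the distribution of $|a|$ at $\lambda=Mk+w$, with $k$ real and $y=\operatorname{Im}w>0$ fixed. The propagator of Equation 4 is a contraction. Hence $|a|\le1$, and replacing $Q$ by $Q_\chi$ changes $a$ by at most $\|Q-Q_\chi\|_1\to0$. Set $Z=Q_\chi e^{2iX\operatorname{Re}\lambda}$, $v_1=u_1$ and $v_2=e^{-2iX\operatorname{Re}\lambda}u_2$. Any polynomial $F(v,\bar v)$ then obeys

$$F'=(Z\mathcal A+\bar Z\bar{\mathcal A}+\mathcal B)F,\qquad\mathcal A=v_2\partial_{v_1}-\bar v_1\partial_{\bar v_2},\qquad\mathcal B=-2y(v_2\partial_{v_2}+\bar v_2\partial_{\bar v_2}).$$

Gaussian integration by parts [20] gives, exactly,

$$\langle Z\mathcal AF\rangle=\int_{-\infty}^X\langle Z(X)\bar Z(X')\rangle\left\langle\bar{\mathcal A}[(\mathcal AF)\circ U]\big(v(X')\big)\right\rangle dX',$$

where $U$ propagates $v$ from $X'$ to $X$. We have $|v|\le1$, $\|U-1\|\le\int_{X'}^X(|Z|+2y)$ and $\langle|Z|\rangle\le C\sqrt M$. The last average therefore differs from $\langle\bar{\mathcal A}\mathcal AF\rangle$ at $X$ by at most $C\sqrt M|X-X'|$. With Equation 12, this yields

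$$\frac{d\langle F\rangle}{dX}=\left\langle(\kappa\bar{\mathcal A}\mathcal A+\bar\kappa\mathcal A\bar{\mathcal A}+\mathcal B)F\right\rangle+O\big(M^{-1/2}e^{-cX^2}\big),\tag{13}$$

where $\kappa=\int_{-\infty}^X\langle Z(X)\bar Z(X')\rangle dX'$. Moreover, $2\operatorname{Re}\kappa$ converges in $L^1(dX)$ to

$$J=\frac G{\sqrt{2\pi}}e^{-X^2/2-2k^2}.$$

We write $\sigma(X)=\int_{-\infty}^XJ=Ge^{-2k^2}\Phi(X)$ and $\sigma_\infty=Ge^{-2k^2}$.

On functions of $A=|v_1|^2$ and $B=|v_2|^2$, the operators $\bar{\mathcal A}\mathcal A$ and $\mathcal A\bar{\mathcal A}$ coincide. The limiting generator is

$$\mathcal G=J\left[(B-A)(\partial_A-\partial_B)+AB(\partial_A-\partial_B)^2\right]-4yB\partial_B.\tag{14}$$

It describes the diffusion obtained by replacing $Z$ with Stratonovich white noise of intensity $J$, started from $(A,B)=(1,0)$ at $X=-\infty$. Homogeneous polynomials in $A,B$ of each degree obey a closed finite system, in which $\mathcal B$ is diagonal and nonpositive. By Gronwall's inequality all moments converge. Hence $|a(Mk+w)|^2$ converges in distribution to the final value $A_\infty$ of the diffusion.

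The values at $k\ne k'$ become independent. Indeed, the same calculation for a product of two polynomials adds only cross terms. Each is the product of $e^{\pm2iM(k-k')X}$, a function converging in $L^1$, and the average of a polynomial. By Equation 13 in its two-variable form, such averages are bounded and Lipschitz in $X$, uniformly in $M$. The Arzelà-Ascoli theorem and the Riemann-Lebesgue lemma then remove the cross terms, and the joint moments factorize.

The soliton count will be expressed through $V(k,y)=-\frac12\langle\ln A_\infty\rangle$. For $\eta>0$,

$$\mathcal G\ln(A+\eta)=J\left[-\frac A{A+\eta}+\frac{\eta B}{(A+\eta)^2}\right]\ge-J,$$

which gives $V\le\sigma_\infty/2$. The first-moment equations give $\langle B\rangle\le\max J/(4y)$, so $\langle A_\infty\rangle\to e^{-\sigma_\infty}$ as $y\to\infty$. Jensen's inequality then shows

$$0\le V\le\sigma_\infty/2,\qquad V(k,\infty)=\sigma_\infty/2.\tag{15}$$

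For small $y$ we use $\zeta=(A-B)/(A+B)$, the variable employed for stationary noise in Ref. [13]. It has the generator $J\partial_\zeta(1-\zeta^2)\partial_\zeta+2y(1-\zeta^2)\partial_\zeta$, and $d\ln(A+B)=-2y(1-\zeta)dX$. The solution of $\partial_rL=\partial_\zeta(1-\zeta^2)\partial_\zeta L$ with $L(0,\zeta)=\ln[(1+\zeta)/2]$ is the Legendre series

$$L(r,\zeta)=-1+\sum_{l\ge1}(-1)^{l+1}\frac{2l+1}{l(l+1)}e^{-l(l+1)r}P_l(\zeta).$$

Define

$$K(r,\zeta)=1-\zeta-(1-\zeta^2)\partial_\zeta L=1-\zeta-\sum_{l\ge1}(-1)^{l+1}e^{-l(l+1)r}\left[P_{l-1}(\zeta)-P_{l+1}(\zeta)\right].\tag{16}$$

This function solves $\partial_rK=(1-\zeta^2)\partial_\zeta^2K$, with $K=2$ at $\zeta=-1$, $K=0$ at $\zeta=1$, and zero initial value. Thus $K/2$ is the probability that the driftless diffusion with this generator has been absorbed at $-1$ by time $r$, which is Kimura's fixation formula [21]. (The singular corner is handled by starting $L$ from $\ln[(1+\zeta)/2+\eta]$ and letting $\eta\to0$.) In particular, $0\le K\le1-\zeta$, and $K$ increases with $r$ and decreases with $\zeta$.

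Now apply Itô's formula to $\ln(A+B)+L(\eta+\sigma_\infty-\sigma,\zeta)$. Its drift is $-2yK$, and $\zeta\to1$ at both ends of the line. Letting $\eta\to0$ by monotone convergence, we obtain

$$V(k,y)=-\tfrac12L(\sigma_\infty,1)+y\int\left\langle K(\sigma_\infty-\sigma,\zeta)\right\rangle dX.\tag{17}$$

At $y=0$ we have $\langle P_l(\zeta)\rangle=e^{-l(l+1)\sigma}$. Substitution in Equation 16 gives $\langle K\rangle=\Theta(\sigma,\sigma_\infty-\sigma)$.

To pass to this limit, drive the processes $\zeta^y$ and $\zeta^0$ with the same Brownian motion. Their drifts are ordered, so $\zeta^y\ge\zeta^0$ by the one-dimensional comparison theorem [22]. Their equations then give $\langle\zeta^y-\zeta^0\rangle\le8y\int_{-\infty}^X\sigma\,dX'\to0$. Consequently, $\langle K\rangle$ tends to $\Theta$ and is bounded by it. Since $\Theta(s,r)\le2\min(s,r)$ is integrable over $X$ and $k$, dominated convergence gives

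$$\lim_{y\to0}\int\frac{V(k,y)-V(k,0^+)}{y}\,dk=\iint\Theta(\sigma,\sigma_\infty-\sigma)\,dX\,dk.\tag{18}$$

Convergence in distribution does not by itself control $\langle\ln|a|\rangle$, because the logarithm is singular at the solitons. We avoid this difficulty by proving two opposite inequalities. Let

$$S_M(y)=\frac1M\sum_j(y_j-y)_+,\qquad S(y)=\frac1{2\pi}\int\left[\frac{\sigma_\infty}2-V(k,y)\right]dk.$$

After setting $\psi=0$ on an event of vanishing probability, we may assume that $\|\psi\|_2^2\le[1+o(1)]N$ always holds. The potential $Q$ is a finite Hermite sum, so $a$ is entire and tends to one at infinity in the upper half-plane. Comparing the Poisson-Jensen formula with $\ln a\simeq\|Q\|_2^2/(2i\lambda)$ gives the standard trace formula [23],

$$2\pi S_M(y)-\int\ln|a(Mk+iy)|\,dk=\frac{\pi\|Q\|_2^2}{2M}\le\int\frac{\sigma_\infty}2dk+o(1).\tag{19}$$

For the upper bound, consider $\int_{-\ell}^{\ell}\min(\ell,-\ln|a|)\,dk$. Its mean converges, and its variance vanishes by the independence proved above. As $\ell\to\infty$, its limit increases to $\int V\,dk$. Equation 19 therefore gives $S_M(y)\le S(y)+o(1)$ in probability.

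For the lower bound, fix $k$. The analytic functions $w\mapsto a(Mk+w)$ are bounded by one on the upper half-plane, so their distributions are tight by Montel's theorem. Any subsequential limit $\hat a$ satisfies $\langle\ln|\hat a(w)|\rangle=-V(k,\operatorname{Im}w)$. This is finite, so $\hat a\not\equiv0$ almost surely. The zeros of $\hat a$ form the measure $(2\pi)^{-1}\nabla^2\ln|\hat a|$ [24]. Hence $V$ is concave in $y$, and the mean density of zeros is $-\partial_y^2V/2\pi$.

Choose smooth, compactly supported $f_1,f_2\ge0$ with $\int f_1=1$ and $f_2(y')\le(y'-y)_+$. Then

$$S_M(y)\ge\int\sum_jf_1(\operatorname{Re}\lambda_j-Mk)\,f_2(y_j)\,dk.$$

We apply Hurwitz's theorem and Fatou's lemma, and then let $f_2$ increase to $(y'-y)_+$. Using Equation 15, we find

$$\liminf\langle S_M(y)\rangle\ge\frac1{2\pi}\iint(y'-y)_+\left[-\partial_{y'}^2V\right]dy'dk=S(y).\tag{20}$$

Since $S_M$ is bounded, the two inequalities imply $S_M(y)\to S(y)$ in probability. The functions $S_M$ are convex, and their right derivative at $\delta$ is $-N_b(\delta)/M$. Hence $N_b(\delta)/M\to\mathcal F_\delta=-S'(\delta)$ wherever the convex function $S$ is differentiable. Equation 18, with $p=2k$, shows that $-S'(0^+)=\mathcal F(G)$. This proves Equation 5. By Equation 19, $N_b(\delta)/M$ is bounded on shots with at most $2N$ atoms, so the same law holds for the average over those shots.

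We now turn to the domains, for which the interaction may also be repulsive. Counting level crossings in the manner of Rice [25] gives $\rho_0N_d=I(\psi)$, where $I(\psi)=\int|\operatorname{Re}\bar\psi\psi'|\,dx$. By the Cauchy-Schwarz inequality and Equation 11,

$$|I(\psi)-I(\chi)|\le\sqrt M\,\|\psi-\chi\|_*\left(\|\psi\|_*+\|\chi\|_*\right)=o(N).$$

Let $\bar\rho=\langle|\chi|^2\rangle$. Mehler's formula shows that, at fixed $X$, $\chi$ and $\chi'$ are asymptotically independent with variances $\bar\rho$ and $M\bar\rho$. Therefore $\langle|\operatorname{Re}\bar\chi\chi'|\rangle\simeq\bar\rho\sqrt M/2$, with a Gaussian bound in $X$, and $\langle I(\chi)\rangle\simeq N\sqrt M/2$. Since $\tilde m_n\le CN/M$ and $(2n+1)\tilde m_n\le CN$, the Gaussian Poincaré inequality gives

$$\operatorname{Var}I(\chi)\le C\left\langle(N/M)\|\chi'\|_2^2+N\|\chi\|_2^2\right\rangle\le CN^2.$$

Division by $\rho_0$ proves Equation 7.

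Equation 5 has a simple interpretation. The arguments of $\Theta$ are the scattering strengths to the left and right of a point, at a given momentum. When both are large, $\Theta\to1$, and there is one soliton for every two phase-space cells. This recovers the integrated density of states of Ref. [13]. The theta function describes how that density falls to zero at the edges of a finite cloud. The form $M\mathcal F(G)$ is also a finite-size scaling law of the kind sought in Ref. [15], here for a Gaussian pulse ensemble.

For large $G$, let $s_{\min}=Ge^{-p^2/2}\Phi(-|X|)$. The product in Equation 6 gives $0\le1-e^{-2s_{\min}}-\Theta\le Cs_{\min}e^{-\sigma_\infty}$, and the integral of this bound vanishes as $G\to\infty$. The integral of $1-e^{-2s_{\min}}$ is the mean area of the region $2s_{\min}>\mathcal E$, where $\mathcal E$ is a unit exponential random variable. By the Gaussian tail formula, the boundary at polar angle $\vartheta$ is

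$$\frac{X^2+p^2}2=\ln\frac{2G}{\mathcal E\sqrt{4\pi\ln G}\,|\cos\vartheta|}+o(1).$$

The error is dominated by $C\big(1+|\ln\mathcal E|+\big|\ln|\cos\vartheta|\big|\big)$. Averaging over $\mathcal E$ and $\vartheta$ gives

$$\mathcal F(G)=\frac12\ln\frac{2e^{\gamma_E}G}{\sqrt{\pi\ln G}}+o(1),\qquad G\to\infty,\tag{21}$$

where $\gamma_E$ is Euler's constant. For small $s+r$, Poisson summation of Equation 6 gives, uniformly in $s/(s+r)$,

$$\Theta\simeq2\sqrt{\frac\pi{s+r}}\,e^{-\pi^2/[4(s+r)]}\sin\frac{\pi s}{s+r}.$$

Laplace's method in $p$ then yields

$$\mathcal F(G)\simeq\frac{\sqrt2}\pi\,e^{-\pi^2/(4G)}\int\sin[\pi\Phi(X)]\,dX,\qquad G\to0.\tag{22}$$

These limits determine the dependence on the quench time at fixed $N$, $T$ and $g$. Equation 3 gives $G=(\tau_Q/\tau_*)^{1/4}$ with $\tau_*=(16\pi^2\gamma\Lambda g^4N^4)^{-1}$. Taking $M\to\infty$, then $\delta\to0$, and then $\tau_Q/\tau_*\to\infty$, we obtain

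$$N_b\simeq\frac{\ln(\tau_Q/\tau_*)}{16\sqrt{\gamma\Lambda\tau_Q}},\qquad N_d\simeq\sqrt{\frac\pi{8\gamma\Lambda\tau_Q}}.\tag{23}$$

The two numbers have the same exponent, and the interaction enters only through the logarithm. Their ratio at any $G$ is $\sqrt{2/\pi}\,\mathcal F(G)$, so no fixed number of solitons per domain exists. For $\tau_Q\ll\tau_*$, the domains continue to multiply while the solitons disappear. The soliton number $2\pi g^2N^2\mathcal F(G)/G^2$ therefore reaches a maximum at a quench time of order $\tau_*$.

The regime of these results differs from that of the existing experiment. Equation 1 would give the exponent $1$ for $\nu=1/2$, $z=2$ and $D-d=1$, whereas Equation 23 gives $1/2$. In our protocol the ramp ends at a fixed atom number, before a saturated front sweeps through the cloud, so the front argument behind Equation 1 does not apply. The experiment of Ref. [10] involved a three-dimensional thermal cloud and a few solitons imaged in the trap, and we do not claim to reproduce its measured exponents. For repulsive interaction we count the density domains whose separating notches are used to identify gray solitons, but we do not prove that each notch survives as a soliton.

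In conclusion, we have derived a Kibble-Zurek law for bright solitons from the nonlinear stochastic equation of motion, with an explicit scaling function and prefactor. In the weakly interacting one-dimensional gas, the domain number is independent of the sign of the interaction, and the bright soliton number follows the same power of the quench time up to a logarithm. The predicted maximum and the scaling of $N_b/M$ with $G$ could be tested by releasing a quenched cloud into a waveguide. Future work may address the fluctuations of the soliton number and quenches that continue into the saturated regime.

[1] T. W. B. Kibble, J. Phys. A **9**, 1387 (1976).

[2] W. H. Zurek, Nature **317**, 505 (1985).

[3] W. H. Zurek, Phys. Rev. Lett. **102**, 105702 (2009).

[4] B. Damski and W. H. Zurek, Phys. Rev. Lett. **104**, 160404 (2010).

[5] A. del Campo, A. Retzker, and M. B. Plenio, New J. Phys. **13**, 083022 (2011).

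[6] G. Lamporesi *et al.*, Nat. Phys. **9**, 656 (2013).

[7] S. Donadello *et al.*, Phys. Rev. A **94**, 023628 (2016).

[8] I-K. Liu, J. Dziarmaga, S.-C. Gou, F. Dalfovo, and N. P. Proukakis, arXiv:2004.09642.

[9] P. M. Chesler, A. M. García-García, and H. Liu, Phys. Rev. X **5**, 021015 (2015).

[10] Y. Chen, M. Horikoshi, K. Yoshioka, and M. Kuwata-Gonokami, Phys. Rev. Lett. **122**, 040406 (2019).

[11] For a recent review, see H. Tamura and C.-L. Hung, arXiv:2604.13370.

[12] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972).

[13] P. Kazakopoulos and A. L. Moustakas, arXiv:0706.3129.

[14] S. A. Derevyanko and J. E. Prilepsky, Phys. Rev. E **78**, 046610 (2008).

[15] S. K. Turitsyn and S. A. Derevyanko, arXiv:0809.0133.

[16] S. Derevyanko and E. Small, arXiv:1202.6000.

[17] D. S. Agafontsev *et al.*, arXiv:2211.06853.

[18] C. W. Gardiner and M. J. Davis, J. Phys. B **36**, 4731 (2003).

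[19] M. Borghese, R. Jenkins, and K. D. T.-R. McLaughlin, Ann. Inst. H. Poincaré C **35**, 887 (2018).

[20] E. A. Novikov, Sov. Phys. JETP **20**, 1290 (1965).

[21] M. Kimura, Proc. Natl. Acad. Sci. USA **41**, 144 (1955).

[22] N. Ikeda and S. Watanabe, *Stochastic Differential Equations and Diffusion Processes* (North-Holland, 1989), Chap. VI.

[23] L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, 1987).

[24] J. B. Hough, M. Krishnapur, Y. Peres, and B. Virág, *Zeros of Gaussian Analytic Functions and Determinantal Point Processes* (AMS, 2009), Sec. 2.4.

[25] S. O. Rice, Bell Syst. Tech. J. **24**, 46 (1945).
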